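\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
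\newcommand{\hG}{\widehat{G}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}

\title{Quantum periods and rational contractions in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a terminal Fano variety of any dimension and let $D$ be any effective divisor on $X$. We prove that
$$
\lim_{r\to+\infty}\hG_{X,rD}(t)=\hG_F(t),
$$
where $F$ is the terminal Fano fibre of a model obtained from the minimal model program for $D$. He, Sheshmani and Yau proved this for birational maps of threefolds contracting one divisor.

We also treat Fano varieties with arbitrary quotient singularities. The formula holds unchanged for canonical singularities, and fails for a non-canonical toric surface. In general it holds after a triangular polynomial change of the twisted parameters.
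\end{abstract}

\maketitle

\section{Introduction}

The regularized quantum period $\hG_X(t)$ of a Fano variety $X$ collects the genus-zero Gromov--Witten invariants with a single point descendant. Weighting a curve class $\beta$ by $e^{-D\cdot\beta}$ gives a deformation $\hG_{X,D}(t)$. He and Sheshmani conjectured that the minimal model program for an effective divisor $D$ is mirror to a degeneration of Landau--Ginzburg models in the direction of $D$ \cite[\S1.2]{HS25}. For periods, this predicts that $\hG_{X,rD}$ tends to the period of the general fibre of the resulting fibration. In this paper we prove that prediction.

The earlier results on this question concern toric varieties or dimension at most three. Smooth toric varieties, del Pezzo surfaces and smooth Fano threefolds are studied in \cite{HS25}, and several types of terminal threefold divisorial contractions in \cite{HS26}. For related blow-up formulas see \cite{Hu00}. The closest result is due to He, Sheshmani and Yau \cite[Theorem~1.1]{HSY26}. They prove $\lim_r\hG_{X,rE}=\hG_{X'}$ for a birational map $X\dashrightarrow X'$ of $\QQ$-factorial terminal Fano threefolds which contracts one prime divisor $E$ and extracts none.

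Our first theorem allows any dimension, any number of contracted divisors, and contractions of fibre type. It does not assume $\QQ$-factoriality. As in \cite{HSY26}, the period of a terminal variety is defined on a resolution.

\begin{theorem}[also Theorem~\ref{thm:terminal}]\label{thm:A}
Let $X$ be a terminal Fano variety and let $D$ be an effective Weil $\QQ$-divisor on $X$. There are a birational contraction $g:X\dashrightarrow X'$ and a contraction $h:X'\to S$ such that
\begin{enumerate}
\item every divisor contracted by $g$ is a component of $D$, and $g_*D$ is $\QQ$-linearly equivalent to the pullback of an ample $\QQ$-divisor on $S$;
\item a very general fibre $F$ of $h$ is a terminal Fano variety.
\end{enumerate}
For every such pair $(g,h)$,
$$
\lim_{r\to+\infty}\hG_{X,rD}(t)=\hG_F(t).
$$
In particular, if $X\dashrightarrow X'$ is a birational contraction of terminal Fano varieties and $E$ is the sum of the contracted divisors, then $\lim_r\hG_{X,rE}=\hG_{X'}$.
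\end{theorem}

Theorem~\ref{thm:terminal} also contains a version in which $X$ need not be Fano and only $D-K_X$ is ample.

Our second theorem removes the terminal hypothesis for orbifolds. The period $\hG_X(x;t)$ of a Fano orbifold has one parameter $x_u$ for each twisted sector of age less than one \cite{OP18}.

\begin{theorem}[also Theorem~\ref{thm:orbifold} and Example~\ref{ex:toric}]\label{thm:B}
Let $X\dashrightarrow X'$ be a birational contraction of Fano varieties with quotient singularities, and let $E$ be the sum of the contracted divisors.
\begin{enumerate}
\item If $X$ is canonical, then neither period has parameters, and $\lim_r\hG_{X,rE}=\hG_{X'}$.
\item In general, for every parameter value $x'$ of $X'$ there is a path $x(r)$, whose coordinates are finite linear combinations of exponentials in $r$, such that
$$
\lim_{r\to+\infty}\hG_{X,rE}(x(r);t)=\hG_{X'}(x';t).
$$
\item There is a divisorial contraction of toric del Pezzo surfaces for which $\hG_{X,rE}(0;t)$ has no limit.
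\end{enumerate}
\end{theorem}

We do not degenerate the target. Instead, we attach a birationally invariant number to each covering family of rational curves, and express the period through these numbers. The idea that the top power of the cotangent class discards reducible curves comes from Mandel \cite[Lemma~2.2]{Man19}. The use of the ample divisor $D-K_X$, together with discrepancies and ages, follows \cite{HSY26}.

For non-canonical orbifolds some reducible curves do contribute, and most of the work lies there. We show that their tails cannot be smoothed, and that each tail contributes a factor independent of the rest of the curve. These factors give the change of parameters in Theorem~\ref{thm:change}. They play the role that orbi-disc invariants play for toric orbifolds in \cite{CCLLT}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the periods and recalls free curves. Section~\ref{sec:psi} proves two lemmas on the cotangent class. Sections~\ref{sec:terminal} and~\ref{sec:orbifold} compute the periods of terminal varieties and of Fano orbifolds in terms of covering families. Section~\ref{sec:mmp} contains the toric counterexample, the proofs of the main theorems, and an application to Laurent polynomial mirrors. Theorem~\ref{thm:A} does not depend on Section~\ref{sec:orbifold}.

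\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We work over $\CC$ and put $n=\dim X$. An open subset is \emph{big} if its complement has codimension at least two. A \emph{birational contraction} is a birational map of normal projective varieties which extracts no divisor. A \emph{contraction} is a surjective morphism of normal projective varieties with connected fibres. A point counts as a Fano variety with period $1$. Limits of series are coefficientwise.

All stable maps have genus zero. A \emph{pointed} map has a distinguished untwisted marking $o$, and $\psi$ is the cotangent class at $o$. The letter $p$ denotes a very general point of the target. A subscript $p$ on a moduli stack denotes the pointed maps with $o\mapsto p$. The virtual class of this fibre is obtained by refined pullback.
\end{convention}

\subsection{Quantum periods}

\begin{definition}[Terminal varieties]\label{def:terminal}
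Let $X$ be a projective terminal variety and let $\pi:Y\to X$ be a projective resolution with exceptional prime divisors $E_i$. Put
$$
\Lambda=\{\alpha\in H_2(Y,\ZZ): E_i\cdot\alpha=0\text{ for all }i,\ \ d(\alpha):=-K_Y\cdot\alpha\ge2\}.
$$
For $\alpha\in\Lambda$ and $d=d(\alpha)$, put $G_\alpha=d!\,\langle\tau_{d-2}\pt\rangle^Y_{0,1,\alpha}$. For a Weil $\CC$-divisor $L$ on $X$, define $L\cdot\alpha$ using the strict transform of $L$. If $X$ is Fano, set
$$
\hG_{X,L}(t)=1+\sum_{\alpha\in\Lambda}G_\alpha\,e^{-L\cdot\alpha}t^{d(\alpha)},\qquad \hG_X=\hG_{X,0}.
$$
\end{definition}

Corollary~\ref{cor:terminal} shows that this is well defined and agrees with \cite{HSY26} for threefolds.

Now let $X$ be projective with quotient singularities, and let $\fX$ be its canonical stack. We use twisted stable maps as in \cite{AGV08}. Near a twisted point, with a coarse coordinate $z$ on the curve and linear coordinates $\xi_l$ on a chart $[\CC^n/G]$, such a map has the form
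\begin{equation}\label{eq:arc}
\xi_l=z^{w_l}c_l(z),\qquad 0\le w_l<1,
\end{equation}
with $c_l$ holomorphic. The point determines a \emph{sector} $u$, that is, a connected component of the inertia stack, of age $a_u=\sum_l w_l$. Let $\cS(X)$ be the set of sectors with $0<a_u<1$. By the Reid--Tai criterion, $\cS(X)$ is empty exactly when $X$ is canonical.

\begin{definition}[Fano orbifolds]\label{def:orbifold}
Let $X$ be Fano with quotient singularities. A \emph{weight} is a monomial $b=Q^\beta x_{u_1}\cdots x_{u_k}$, where $\beta$ is the numerical class of an effective integral $1$-cycle, possibly zero, and $u_i\in\cS(X)$. Its degree is
$$
\deg b=-K_X\cdot\beta+\sum_i(1-a_{u_i}).
$$
There are finitely many weights of bounded degree. Let $\cK(b)$ be the stack of twisted stable maps to $\fX$ of class $\beta$ with unordered markings in the sectors $u_i$. Its virtual dimension is $n-3+\deg b$. For a $\CC$-divisor $L$, set
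$$
\hG_{X,L}(x;t)=1+\sum_{d\ge2}d!\,t^d\sum_{\deg b=d}\ b|_{Q^\beta=e^{-L\cdot\beta}}\int_{[\cK(b)_p]^{\mathrm{vir}}}\psi^{d-2}.
$$
\end{definition}

For $L=0$ this is the regularized period of \cite{OP18}. Other conventions for the marking gerbes only rescale the variables $x_u$.

\subsection{Free curves}

Here $X$ is projective with quotient singularities, possibly smooth. A \emph{rational curve} on $\fX$ is a nonconstant twisted stable map $f$ with coarse domain $C\simeq\PP^1$, whose image meets $X_{sm}$ and whose markings $z_i$ are exactly its twisted points. Their ages $a_i$ are arbitrary. Put
$$
d(f)=-K_X\cdot f_*[C]+\sum_i(1-a_i).
$$
Let $V_f$ be the pushforward of $f^*T_{\fX}$ to $C$, and let
$$
\cN_f=\operatorname{coker}\bigl(T_C(-\textstyle\sum_i z_i)\to V_f\bigr).
$$
Deformations and obstructions of $f$ lie in $H^0(\cN_f)$ and $H^1(\cN_f)$. We call $f$ \emph{free} if $\cN_f$ is globally generated. This is the open condition $H^1(\cN_f(-1))=0$.

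At a twisted point of order $q$, the \emph{leading coefficient} of $f$ is its restriction to the substack $\{z=0\}=[\operatorname{Spec}(\CC[\zeta]/\zeta^q)/\mu_q]$. In \eqref{eq:arc} it is the vector $(c_l(0))$. The leading coefficients in a sector $u$ form a smooth irreducible stack $J_u$ of dimension $n$, an affine bundle over the sector.

\begin{lemma}[Free curves]\label{lem:free}
\leavevmode
\begin{enumerate}
\item At a free curve $f$, the moduli stack is smooth of dimension $n-3+d(f)$. The evaluation map of the universal curve is smooth at every untwisted point. At a twisted point, the leading coefficient is a submersive function of the curve and the coordinate $z$.
\item Every rational curve through $p$ is free. The pointed rational curves through $p$ form a smooth stack of dimension $d(f)-2$ at $f$. In particular $d(f)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For free $f$ we have $H^1(\cN_f)=0$, and Riemann--Roch gives the dimension. Local lifts of global sections of $\cN_f$, together with local vector fields on $C$ vanishing at the $z_i$, generate every fibre of $V_f$. This fibre is the tangent space of $\fX$ at an untwisted point, and that of $J_u$ at a twisted point. This proves (1).

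Stratify the moduli stacks of pointed rational curves by countably many smooth substacks. By generic smoothness, the evaluation map of each stratum is submersive over $p$. So, for a curve through $p$, the sheaf $\cN_f$ is generically generated by global sections. A coherent sheaf on $\PP^1$ with this property is globally generated. Now (2) follows from (1).
\end{proof}

We use two consequences without comment. Away from its twisted points, a general free curve avoids any given closed subset of codimension at least two. Also, given countably many nowhere dense closed substacks of the stack of free curves, we may assume that none of them contains a component of the stack of pointed curves through $p$.

\section{Comparison lemmas for the cotangent class}\label{sec:psi}

\subsection{Covering families}

\begin{definition}
A \emph{covering family} on a normal projective variety $X$ is an integral locally closed substack $M$ of the stack of unparametrized nonconstant maps $\PP^1\to X$, whose members sweep out a dense subset. Families with the same generic point are identified, so this is a birational notion. Put $d(M)=\dim M-n+3$. Then $M_p$ has pure dimension $d(M)-2$, and we define
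$$
N(M)=\int_{[\overline{M_p}]}\psi^{d(M)-2},
$$
where the closure is taken among pointed stable maps to $X$. By generic flatness, $N(M)$ does not depend on the general point $p$.
\end{definition}

\begin{lemma}[Pullback of $\psi$]\label{lem:pullback}
Let $\varphi:Y\to Y'$ be a morphism of projective varieties which is an isomorphism near $p$. Take a family of marked stable maps to $Y$ with $o\mapsto p$. Forget some markings which never map to $p$, compose with $\varphi$, and stabilize. Then the cotangent line bundle at $o$ is unchanged. In particular, $N(M)$ does not depend on the birational model.
\end{lemma}

\begin{proof}
Consider the connected component of the preimage of $p$ containing $o$. It is either the point $o$ on a nonconstant component, or a tree of constant components. No marking on it is forgotten. Every nonconstant component meeting it passes through $p$, and so stays nonconstant after composing with $\varphi$. Hence stabilization is an isomorphism near $o$. For the last assertion, dominate two models by a third and use the projection formula.
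\end{proof}

\subsection{The dimension estimate}

The \emph{root} of a pointed stable map is its restriction $f_0$ to the component containing $o$, with the untwisted nodes forgotten. The connected components of the rest of the curve are its \emph{tails}. If $f_0$ is constant, we put $d(f_0)=0$.

\begin{lemma}[Cycles detected by $\psi$]\label{lem:estimate}
Consider a moduli stack of pointed twisted stable maps to $\fX$ with $o\mapsto p$, all of whose other markings are twisted. Let $Z$ be an integral closed substack of dimension $d-2$ with $\int_Z\psi^{d-2}\ne0$, and let $f_0$ be the root of its general member. Then
$$
d\le d(f_0)+m,
$$
where $m$ counts certain tails attached at untwisted nodes, each of which specializes to a tail containing a rational curve through $p$. If $m=0$ and equality holds, then the roots are dense in a component of the stack of pointed rational curves through $p$.
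\end{lemma}

\begin{proof}
Replace $Z$ by a proper generically finite cover on which the markings are ordered and the nodes on the general root extend to sections. Let $m$ be the number of these nodes which map to $p$ at some point of $Z$. They are untwisted, by representability. At such a point of $Z$, the corresponding tail contains a nonconstant component through $p$. Otherwise it would be constant and unmarked, hence unstable.

Cut off all the tails and pass to coarse curves. Forget all special points except $o$ and these $m$ nodes. The forgotten points never map to $p$. By Lemma~\ref{lem:pullback}, $\psi$ is pulled back along the resulting morphism from $Z$ to a stack of $(m+1)$-pointed stable maps to $X$. The image must therefore have dimension $d-2$.

On the other hand, the image has dimension at most $d(f_0)-2+m$. For nonconstant $f_0$ this follows from Lemma~\ref{lem:free}(2). For constant $f_0$ it follows from $\dim\overline M_{0,m+1}=m-2$. Both assertions follow.
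\end{proof}

\section{Quantum periods of terminal varieties}\label{sec:terminal}

Let $U$ be a smooth open subset of a normal projective variety. Let $\cR(U)$ be the set of irreducible components of the stack of nonconstant maps $\PP^1\to U$ which are covering families. Their general members are free, so $d(M)=-K_U\cdot M$. When there are finitely many in each degree, put
$$
\hP_{U,L}(t)=1+\sum_{M\in\cR(U)}d(M)!\,N(M)\,e^{-L\cdot M}t^{d(M)}.
$$
By Lemmas~\ref{lem:free} and~\ref{lem:pullback}, this series does not depend on the compactification, and it is unchanged when $U$ is replaced by a big open subset.

\begin{proposition}[Classes of nonpositive degree]\label{prop:terminal}
Use the notation of Definition~\ref{def:terminal}. Let $D$ be an effective $\QQ$-Cartier $\QQ$-divisor, possibly zero, such that $H=D-K_X$ is ample. Put $U=X_{sm}\setminus\Supp D$. Then $\cR(U)$ is finite in each degree. For every $\alpha\in\Lambda$ with $D\cdot\alpha\le0$,
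$$
G_\alpha=d(\alpha)!\sum_{M}N(M),
$$
where $M$ runs over the families in $\cR(U)$ whose general member has class $\alpha$ on $Y$. In particular, $G_\alpha=0$ if $D\cdot\alpha<0$.
\end{proposition}

\begin{proof}
Finiteness follows from $d(M)=H\cdot M$. Let $U_0\subset U$ be the big open subset over which $\pi$ is an isomorphism, and put $d=d(\alpha)$. Let $W\subset\overline M_{0,1}(Y,\alpha)_p$ be the open substack of maps $\PP^1\to U_0$. It is unobstructed. So the virtual class is $[\overline W]$ plus a combination of integral substacks $Z$ of dimension $d-2$ disjoint from $W$. We must show that $\int_Z\psi^{d-2}=0$ for each such $Z$.

Suppose not, and apply Lemma~\ref{lem:estimate} on $Y$. Write $K_Y=\pi^*K_X+\sum e_iE_i$ with $e_i>0$. Then
$$
\pi^*H=\Delta-K_Y,\qquad \Delta=\pi^*D+\sum e_iE_i\ge0.
$$
A rational curve through $p$ has nonnegative $\Delta$-degree, so its $\pi^*H$-degree is at least $2$. Hence each of the $m$ tails in the lemma has $\pi^*H$-degree at least $2$. Let $\delta\ge0$ be the $\pi^*H$-degree of the other tails, and let $\alpha_0$ be the class of the root. Since $\pi^*H\cdot\alpha=d+D\cdot\alpha$, we get
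$$
d\le\pi^*H\cdot\alpha_0-\Delta\cdot\alpha_0+m\le d+D\cdot\alpha-m-\delta-\Delta\cdot\alpha_0.
$$
Thus $D\cdot\alpha=m=\delta=\Delta\cdot\alpha_0=0$, and equality holds throughout.

The root is therefore a general free curve disjoint from $\Supp\Delta$. The rest of $Y\setminus U_0$ has codimension at least two, so the root lies in $U_0$. Since $\delta=0$, every tail is mapped by $\pi$ to a point, and this point lies in $U_0$. Such a tail would be constant, contrary to stability. So there are no tails and $Z$ meets $W$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:terminal}
If $X$ is a terminal Fano variety, then $\hG_{X,L}=\hP_{X_{sm},L}$. Hence the period has finitely many nonzero terms in each degree and is independent of the resolution. For threefolds and $\QQ$-Cartier $L$, it equals the series $\hG^{\mathrm{res}}_{X,L}$ of \cite[\S4]{HSY26}.
\end{corollary}

\begin{proof}
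Take $D=0$ in Proposition~\ref{prop:terminal}. The definition in \cite{HSY26} uses, in place of the absolute invariants, the logarithmic invariants of $(Y,\sum E_i)$ with no relative markings. The pushforward of the logarithmic virtual class to $\overline M_{0,1}(Y,\alpha)_p$ has dimension $d-2$ and restricts to $[W]$ on $W$. The proof above used nothing else about the virtual class.
\end{proof}

\section{Quantum periods of Fano orbifolds}\label{sec:orbifold}

Throughout this section $X$ is a Fano variety with quotient singularities, and $\cK=\coprod_b\cK(b)$. Let $\cR(\fX)$ be the set of components of the stack of free curves whose twisted points, taken unordered, lie in $\cS(X)$. A rational curve is determined by its coarse map and has the same automorphisms. So these components are covering families on $X$. If the twisted points of $M$ lie in the sectors $u_i$, put $y^M=\prod_i y_{u_i}$. Define
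$$
\hP_{\fX,L}(y;t)=1+\sum_{M\in\cR(\fX)}d(M)!\,N(M)\,e^{-L\cdot M}y^Mt^{d(M)}.
$$
Note that $\hP_{\fX,L}(0;t)=\hP_{X_{sm},L}(t)$. We shall show that $\hP_{\fX,L}$ is the quantum period up to a change of variables.

\subsection{Sectors and valuations}

We first describe $\cR(\fX)$ in birational terms. The correspondence between sectors and monomial valuations is that of Ito--Reid \cite{IR96} and Yasuda \cite{Yas04}.

A \emph{divisorial valuation} is $v=k\ord_E$, where $E$ is a prime divisor over $X$ and $k\in\ZZ_{>0}$. Its log discrepancy is $A_X(v)=k(1+a(E,X))>0$. Let $\cV(X)$ be the set of those with $A_X(v)<1$.

The geometric generic member of a covering family embeds $\CC(X)$ in the function field of a projective line. The order at each point of this line restricts to a valuation of $\CC(X)$, which is trivial or divisorial by Abhyankar's inequality. We call the nontrivial ones, listed with repetition, the \emph{contacts} of the family. The degree of a $\QQ$-Cartier divisor $R$ on the family is $\sum_v v(R)$, summed over the contacts.

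Consider a family of arcs $\Phi(s,z)=(z^{w_l}c_l(s,z))$ of age $a$, where $s$ runs over a polydisc of dimension $n-1$. Then
\begin{equation}\label{eq:jac}
\Phi^*(d\xi_1\wedge\dots\wedge d\xi_n)=z^{a-1}\det\bigl(w_lc_l+z\partial_zc_l,\ \partial_sc_l\bigr)\,dz\wedge ds.
\end{equation}
We call $\Phi$ \emph{nondegenerate} if the determinant is nonzero along $z=0$. By Lemma~\ref{lem:free}(1), a general free curve lies in a family which is nondegenerate at any chosen twisted point.

\begin{lemma}[Birational description]\label{lem:valuations}
There is an injection $\cV(X)\to\cS(X)$, $v\mapsto u(v)$, with $a_{u(v)}=A_X(v)$ and the following property. A covering family $M$ belongs to $\cR(\fX)$ if and only if
\begin{enumerate}
\item each contact lies in $\cV(X)$ or is the order along a prime divisor of $X$;
\item $d(M)=-K_X\cdot M+\sum_v(1-A_X(v))$, summed over the contacts.
\end{enumerate}
The twisted points then correspond to the contacts $v\in\cV(X)$, and their sectors are the $u(v)$. Condition \textup{(2)} does not depend on the birational model.
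\end{lemma}

\begin{proof}
Let $v=k\ord_E$. Take coordinates $(s,\eta)$ at a general point of $E=\{\eta=0\}$ on a resolution, and put $\eta=z^k$. This \emph{standard family} lifts to a family of twisted arcs in some sector $u(v)$. Its Jacobian has order $A_X(v)-1$ along $z=0$. By \eqref{eq:jac}, $A_X(v)-a_{u(v)}$ is a nonnegative integer. For $v\in\cV(X)$ it must vanish, so the standard family is nondegenerate.

For a nondegenerate family, the map $(\lambda,s)\mapsto(\lambda^{w_l}c_l(s,0))$ has open image. Hence the order of a function along the family is the lowest weight in its Taylor expansion, where $\xi_l$ has weight $w_l$. This is also its least order along all nearby arcs in the sector. It is thus independent of the chart and locally constant along the connected sector. So $u(v)$ determines $v\in\cV(X)$.

Let $M\in\cR(\fX)$. At untwisted points the evaluation map is smooth, so the contacts there are orders along prime divisors of $X$. Let $v$ be the contact at a twisted point in the sector $u$. A general nondegenerate subfamily of $M$ factors through the standard family of $v$. Hence $u=u(v)$, and comparing Jacobians gives $A_X(v)\le a_u<1$. This proves (1), and (2) is the dimension formula of Lemma~\ref{lem:free}.

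Conversely, (1) shows that the general member of $M$ lifts to a free curve with sectors $u(v)\in\cS(X)$. By (2), $M$ is dense in the component containing that curve.

Finally, let $\pi:Y\to X$ be a resolution and write $K_Y=\pi^*K_X+R$. Then $A_X(v)=A_Y(v)+v(R)$ and $R\cdot M=\sum_vv(R)$. So the right-hand side of (2) is the same on $X$ and on $Y$.
\end{proof}

From now on we regard $\cV(X)$ as a subset of $\cS(X)$.

\subsection{The degree of a tail}

Take a stable map of weight $b$, pointed or not, and a nonconstant component $f_0$ meeting $X_{sm}$. Define tails with respect to this component. A marking on it in the sector $u$ counts as a \emph{trivial tail} of weight $x_u$.

Let the tails have weights $b_j$ and be attached at points of $f_0$ of age $a_j$, where $a_j=0$ at an untwisted point. Stability gives $\deg b_j>0$. The degree of a line bundle on a twisted curve is congruent modulo $\ZZ$ to the sum of its ages at the markings. Applied to $-K_{\fX}$ on a tail, this gives $\deg b_j+a_j\in\ZZ$, because nodes are balanced. Therefore
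\begin{equation}\label{eq:excess}
\deg b=d(f_0)+\sum_j\varepsilon_j,\qquad
\varepsilon_j=\begin{cases}\deg b_j+a_j-1\ \ge0&\text{at a twisted point,}\\ \deg b_j\ \ge1&\text{at an untwisted point.}\end{cases}
\end{equation}

\begin{lemma}[Contributing cycles]\label{lem:contributing}
Let $\deg b=d$, and let $Z\subset\cK(b)_p$ be an integral closed substack of dimension $d-2$ with $\int_Z\psi^{d-2}\neq0$. Then the roots are dense in a component of $M_p$ for some $M\in\cR(\fX)$. Every tail of the general member is attached at a twisted point and satisfies $\deg b_j=1-a_j$.
\end{lemma}

\begin{proof}
Each of the $m$ tails in Lemma~\ref{lem:estimate} specializes to a pointed stable map with a free component. By \eqref{eq:excess} for that component, the tail has degree at least $2$. Hence
$$
d\le d(f_0)+m\le d-m-\sum_{\text{other tails}}\varepsilon_j .
$$
This also holds for a constant root. So $m=0$, all $\varepsilon_j$ vanish, and $d(f_0)=d$. In particular $a_j=1-\deg b_j<1$.
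\end{proof}

\subsection{Rigidity of tails}

Let $\cF$ be the stack of twisted stable maps, with ordered markings in $\cS(X)$, which are either free curves or unions of two free curves along an untwisted node. By Lemma~\ref{lem:free}(1) these maps are unobstructed. Thus $\cF$ is smooth and open in the stack of twisted stable maps. The reducible curves form a smooth divisor $\partial\cF$, which is smooth over the moduli of either component.

A \emph{decoration} $\bb$ of a component of $\cF$ assigns to each marking, of age $a_i$, a weight $b_i$ of degree $1-a_i$. Let $\cT_\bb$ be the stack of stable maps presented as a \emph{core} in this component with a tail of weight $b_i$ at the $i$-th marking. The map $\cT_\bb\to\cF$ is proper. \'Etale locally, $\cT_\bb\to\cK$ is the inclusion of the locus where the nodes attaching the tails persist.

\begin{lemma}[Tails cannot be smoothed]\label{lem:rigid}
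There is an open substack $\cF^\circ\subset\cF$, containing the generic points of $\cF$ and of $\partial\cF$, over which $(\cT_\bb)_{\mathrm{red}}\to\cK_{\mathrm{red}}$ is \'etale.
\end{lemma}

\begin{proof}
\emph{Step 1: a smoothing family.} The non-\'etale locus has closed image in $\cF$. Suppose that this image contains a component $\Sigma$ of $\cF$ or of $\partial\cF$. In an \'etale chart of $\cK$ there is then an irreducible component $W$ on which some attaching node is generically smoothed, and an irreducible subvariety $R\subset W\cap\cT_\bb$ mapping dominantly to $\Sigma$. Let $b$ be the weight of the tail at this node, and put $a=1-\deg b$.

On the normalized blow-up of $W$ along $R$, choose an exceptional divisor dominating $R$. Near a general point, it is a smooth divisor $\{\epsilon=0\}$ in a smooth variety, it is smooth over $\Sigma$, and it is the whole locus where the node persists. By Lemma~\ref{lem:free}(1), it contains a polydisc $B$ of dimension $n-1$ over which the cores give a nondegenerate family of arcs $\Phi_0(s,z)$ at the node. After moving and shrinking $B$, we may assume that $\Phi_0$ maps all small $z\ne0$ into $X_{sm}$. Restrict the family of stable maps to $B\times\{|\epsilon|\ll1\}$.

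Choose three disjoint sections through the component of the core carrying the node. They define a map from the family of coarse curves to $\PP^1$. On each fibre it is an isomorphism on one component and is constant on the others. We use it as the coordinate $z$, with the node at $z=\epsilon=0$. This gives a meromorphic map $\Phi(s,\epsilon,z)$ to $X$. It is holomorphic near the points with $\epsilon=0$ and small $z\neq0$, where it extends $\Phi_0$.

\emph{Step 2: a winding number.} Let $\omega$ be a rational section of a line bundle $\cO_X(kK_X)$, $k>0$, which generates it near $\Phi_0(0,0)$. Near the origin write
$$
\Phi^*\omega=\mu\cdot\bigl(\iota_\theta(d\epsilon\wedge dz\wedge ds)\bigr)^{\otimes k}.
$$
Here $\mu$ is meromorphic, and $\theta$ is a holomorphic vector field whose components have no common factor. The field $\theta$ is tangent to the fibres of $\Phi$. Put $\lambda=\theta(\epsilon)$. On a slice where $\epsilon$ is constant, $\Phi^*\omega$ restricts to $\mu\lambda^k(dz\wedge ds)^{\otimes k}$.

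Fix a small circle in the $z$-plane, and then shrink the range of $(s,\epsilon)$. Both $\mu$ and $\lambda$ are units near the circle. By \eqref{eq:jac} at $\epsilon=0$, their winding numbers satisfy
\begin{equation}\label{eq:wind}
\operatorname{wind}(\mu)+k\operatorname{wind}(\lambda)=k(a-1).
\end{equation}

Take $(s,\epsilon)$ general. The part of the curve inside the circle is a disc with tails of weights $b_j$, possibly trivial, attached at points $z_j$ of age $a_j$. Let $k\kappa$ be the number of poles minus the number of zeros of the section $\omega$ along this disc. The markings inside the circle, and the degree of $kK_X$ relative to $\omega$ on the circle, are constant in the family. Hence
\begin{equation}\label{eq:conserve}
\kappa+\sum_j\deg b_j=\deg b=1-a.
\end{equation}

Near a twisted point $z_j$, the map $\Phi$ has the form $((z-z_j)^{w_l}c_l)$, with $z_j$ holomorphic in $(s,\epsilon)$. So a local generator of $\cO_X(kK_X)$ pulls back to $(z-z_j)^{k(a_j-1)}$ times a holomorphic form. At the other points of the disc it pulls back to a holomorphic form. Since $\theta$ vanishes along no divisor, we obtain
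$$
\tfrac1k\operatorname{wind}(\mu)\ \ge\ -\kappa+\sum_{z_j\text{ twisted}}(a_j-1)\ =\ a-1+\sum_j\varepsilon_j,
$$
with $\varepsilon_j\ge0$ as in \eqref{eq:excess}. As $\lambda$ is holomorphic, \eqref{eq:wind} forces $\operatorname{wind}(\lambda)=0$ and $\varepsilon_j=0$ for all $j$. Thus $\lambda$ has no zeros inside the circle, even for $\epsilon=0$, and every $z_j$ is twisted.

\emph{Step 3: the node persists.} The holomorphic field $\theta/\lambda$ is transverse to the slices, and $\Phi$ is constant along its flow. After shrinking, $\Phi$ is therefore $\Phi_0$ composed with the holomorphic retraction onto $\{\epsilon=0\}$ given by this flow. In particular $\kappa=0$, and each disc meets $\Phi^{-1}(\Sing X)$ in only one point.

By \eqref{eq:conserve}, the general disc has exactly one tail, of degree $\deg b$. If this tail were a marking, then $b$ would be a single variable $x_u$. This is impossible, since no nontrivial stable tail has such a weight. So the tail is attached at a node. At $\epsilon=0$, this node cuts off a part of the original tail of full degree $\deg b$. The rest of the original tail is constant and unmarked, and has only two attaching points. By stability it is empty. The original node therefore persists, a contradiction.
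\end{proof}

\subsection{Multiplicities}

By Lemma~\ref{lem:rigid}, the virtual class of $\cK$ pulls back to $\cT_\bb$ over $\cF^\circ$. Its dimension is $\dim\cF$, because $\deg b_i=1-a_i$. Its pushforward to the open part of a connected component $M\subset\cF$ is therefore a rational multiple of the fundamental class. Denote this number by $\mult(M,\bb)$. It equals $1$ if all tails are trivial.

\begin{lemma}[Products]\label{lem:product}
Suppose that a component $M$ of $\cF$ contains the union of a free curve in $M'$ and a free curve in $M''$, both marked. For decorations $\bb'$ of $M'$ and $\bb''$ of $M''$,
$$
\mult(M,\bb'\sqcup\bb'')=\mult(M',\bb')\mult(M'',\bb'').
$$
\end{lemma}

\begin{proof}
Work near a general point of the corresponding component $\Sigma$ of $\partial\cF$. There $\Sigma$ is the transverse fibre product over $X_{sm}$ of the universal curves of $M'$ and $M''$. The Gysin pullback of $\mult(M,\bb'\sqcup\bb'')[M]$ to $\Sigma$ is $\mult(M,\bb'\sqcup\bb'')[\Sigma]$.

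We may instead take the Gysin pullback before pushing forward. The splitting axiom \cite[\S5.3]{AGV08} identifies the result with the diagonal pullback of the product of the virtual classes of the two halves. Each half has one extra untwisted marking on its core, so its virtual class is a flat pullback along the universal curve. Pushing forward now gives $\mult(M',\bb')\mult(M'',\bb'')[\Sigma]$.
\end{proof}

\begin{lemma}[Exchange of markings]\label{lem:exchange}
Let $M'$ and $M''$ be components of $\cF$, each with a chosen marking in the same sector $u$. Some component of $\cF$ contains a union of free curves from $M'$ and $M''$, and also contains such a union with the labels of the chosen markings interchanged.
\end{lemma}

\begin{proof}
The leading coefficients of each family fill a nonempty open substack of the irreducible stack $J_u$. So we can choose free curves $f'\in M'$ and $f''\in M''$, and affine coordinates $z'$ and $z''$ vanishing at the chosen markings, with equal leading coefficients. Let $q$ be the order of $u$.

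For small $(\epsilon,\delta)$, consider the curve $C_\epsilon=\{z'z''=\epsilon\}\subset\PP^1\times\PP^1$. Near the origin it carries the Cartier divisor $\{z'+z''=\delta\}$ of degree two. Take the $q$-th root stack along this divisor. Let the other markings $z_k$ move near their original positions, with their original stack structures. This is a flat proper family of Deligne--Mumford curves. Its central fibre is the union of the domains of $f'$ and $f''$, glued along the substacks $\{z'=0\}$ and $\{z''=0\}$. Since the leading coefficients agree, $f'$ and $f''$ glue to a map $f$.

The maps from these curves to $\fX$ form an algebraic stack \cite{HR19}. Obstructions to extending $f$ lie in $H^1(C_0,V)$, where $V$ is the pushforward of $f^*T_{\fX}$. This is a vector bundle restricting to $V_{f'}$ and $V_{f''}$. Enlarge it to a sheaf $V^+$ by pushout along $T_{C_0}(-z_k)\subset T_{C_0}$ near each $z_k$. On the first component there is an exact sequence
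$$
0\to T_{\PP^1}(-1)\to V^+|_{\PP^1}\to\cN_{f'}\to0,
$$
and similarly on the second. Both restrictions of $V^+$ are thus globally generated, so $H^1(C_0,V^+)=0$. Hence the connecting map $\bigoplus_kT_{z_k}C_0\to H^1(C_0,V)$ is surjective. This map is the obstruction caused by moving the $z_k$. Consequently the stack of maps, with the $z_k$ allowed to move, is smooth over the $(\epsilon,\delta)$-plane at $f$.

Choose a local analytic section, and put $\epsilon=\sigma_1\sigma_2$ and $\delta=\sigma_1+\sigma_2$. For $\sigma_1\ne\sigma_2$ we obtain twisted stable maps with two labelled markings in the sector $u$, at $(\sigma_1,\sigma_2)$ and $(\sigma_2,\sigma_1)$. Along each punctured coordinate axis, these maps are unions of small deformations of $f'$ and $f''$. The two axes give opposite labellings. The locus of maps lying in $\cF$ is the complement of a proper analytic subset in $\{\sigma_1\neq\sigma_2\}$, so it is connected.
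\end{proof}

\subsection{The change of variables}

\begin{theorem}\label{thm:change}
There are rational numbers $\mathfrak n_u(b)$, for $u\in\cS(X)$ and weights $b$ of degree $1-a_u$, with the following property. For every $\CC$-divisor $L$, the formula
$$
y_u=\sum_b\mathfrak n_u(b)\ b|_{Q^\beta=e^{-L\cdot\beta}}
$$
defines a triangular polynomial automorphism $y=\Theta_{X,L}(x)$ of $\CC^{\cS(X)}$, and
$$
\hG_{X,L}(x;t)=\hP_{\fX,L}(\Theta_{X,L}(x);t).
$$
In particular, $\hG_{X,L}=\hP_{X_{sm},L}$ if $X$ is canonical.
\end{theorem}

\begin{proof}
If the sector $u$ occurs on no curve in $\cF$, put $y_u=x_u$. Otherwise fix a component $M_u$ of $\cF$ and a marking of it in the sector $u$. Let $\mathfrak n_u(b)$ be the multiplicity for the decoration with $b$ at this marking and trivial tails elsewhere.

Let $(M,\bb)$ be any decorated component, and let its $i$-th marking lie in the sector $u$. Apply Lemma~\ref{lem:exchange} to $M$ and $M_u$, and decorate $M_u$ trivially. Evaluating Lemma~\ref{lem:product} at the two unions gives
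$$
\mult(M,\bb)\cdot1=\mult(M,\bb^{(i)})\cdot\mathfrak n_u(b_i),
$$
where $\bb^{(i)}$ has $x_u$ in place of $b_i$. By induction,
\begin{equation}\label{eq:mult}
\mult(M,\bb)=\prod_i\mathfrak n_{u_i}(b_i).
\end{equation}

We have $\mathfrak n_u(x_u)=1$, and $\mathfrak n_u(x_{u'})=0$ for $u'\ne u$. Every other weight of degree $1-a_u$ involves only variables of smaller degree. So $y_u-x_u$ is a polynomial in variables of smaller degree, and $\Theta_{X,L}$ is a triangular automorphism.

Each component has finitely many decorations. We may therefore choose $\cF^\circ$ to work for all of them and to be invariant under relabelling. Fix a weight $b$ of degree $d$. Let $W\subset\cK(b)_p$ consist of the maps whose root lies in $\cF^\circ$ and whose tails are as in Lemma~\ref{lem:contributing}. It is open by Lemma~\ref{lem:rigid}.

Write the virtual class as a combination of integral substacks $Z$. Those disjoint from $W$ contribute nothing to the integral of $\psi^{d-2}$, by Lemma~\ref{lem:contributing}. On the others, all attaching points are twisted and so never map to $p$. Hence $\psi$ is pulled back from $\overline{M_p}$, as in the proof of Lemma~\ref{lem:estimate}. The integral is thus determined by the pushforward of $[W]^{\mathrm{vir}}$ to the roots. Adding the marking $o$ and imposing $o\mapsto p$ commute with this pushforward. Therefore
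$$
\int_{[\cK(b)_p]^{\mathrm{vir}}}\psi^{d-2}=\sum_{M\in\cR(\fX)}N(M)\sum_\bb\mult(M,\bb).
$$
Here $\bb$ runs over the decorations of the twisted points of a general member of $M$ which give total weight $b$. Substituting \eqref{eq:mult} and summing over $b$ proves the theorem.
\end{proof}

In particular, Definitions~\ref{def:terminal} and~\ref{def:orbifold} agree when both apply.

\section{Quantum periods under rational contractions}\label{sec:mmp}

We begin by showing that the limit formula needs a correction beyond canonical singularities.

\begin{example}[A divergent limit]\label{ex:toric}
Let $X$ be the toric del Pezzo surface whose Fano polygon has the vertices
$$
\rho_1=(1,2),\qquad\rho_2=(-1,2),\qquad\rho_3=(-2,1),\qquad\rho_4=(0,-1).
$$
Let $D_i$ be the toric divisors. Removing $\rho_2$ contracts $E=D_2$ and gives $X'=\PP(1,2,5)$. Write a curve class as the vector $l=(D_i\cdot l)_i$, and put
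$$
\gamma=(\tfrac34,-\tfrac54,1,0),\qquad\phi=(\tfrac14,\tfrac14,0,1),\qquad\beta=\gamma+\phi=(1,-1,1,1).
$$
Let $u$ be the sector of $(0,1)=\frac14(\rho_1+\rho_2)$. Its age is $\frac12$.

The mirror theorem \cite[Theorem~31]{CCIT15} concerns the series
$$
I=z\sum_lQ^l\prod_{i=1}^4\frac{\prod_{c\le0,\ c-l_i\in\ZZ}(D_i+cz)}{\prod_{c\le l_i,\ c-l_i\in\ZZ}(D_i+cz)}\ \mathbf 1_{\sum_i\lceil l_i\rceil\rho_i}.
$$
The sum is over the classes for which the $\rho_i$ with $l_i\notin\ZZ_{\ge0}$ span a cone of the fan. The theorem implies that if $I=z+\tau+O(z^{-1})$, then $I$ equals the $J$-function at $\tau$.

The term indexed by $l$ is $O(z^{1-\sum\lceil l_i\rceil})$, and
$$
\sum_i l_i=\tfrac12(l_3+3l_4)=\tfrac23(l_1+2l_4)=4l_1+2l_2=6l_2+8l_3.
$$
So the nonzero indices with $\sum l_i\le1$ are $\gamma$, $\frac43\gamma$ and $2\gamma$. Only $\gamma$ has $\sum\lceil l_i\rceil=1$, and it gives $\tau=-\frac13Q^\gamma\mathbf 1_u$.

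The coefficient of $Q^\beta$ in $I$ is divisible by $D_2$, so it has no component along the unit class. For $k\ge2$, the class $\beta-k\gamma$ is negative on the nef divisor $D_1$ and is not effective. Comparing with the $J$-function gives
$$
\langle\pt\rangle_\beta=\tfrac13\langle\mathbf 1_u,\pt\rangle_\phi .
$$

We claim that the right-hand side is positive. Let $\|\cdot\|$ be the gauge function of the polygon. A rational curve meeting the torus has anticanonical degree $\sum_j\|\nu_j\|$, where the $\nu_j\in\ZZ^2$ are the orders of the torus coordinates at its points, and $\sum_j\nu_j=0$. The only nonzero lattice points of gauge less than one are $(0,1)$ and $(-1,1)$, of gauge $\frac12$ and $\frac23$. So the only rational curve through $p$ of degree at most $-K_X\cdot\phi=\frac32$ is the orbit closure with orders $\pm(0,1)$. It has class $\phi$ and one twisted point, in the sector $u$. Hence $\cK(Q^\phi x_u)_p$ is one unobstructed point, which proves the claim.

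We have $-K_X\cdot\beta=2$ and $E\cdot\beta=-1$. As $X$ has Picard number two, no other class has these degrees. The coefficient of $t^2$ in $\hG_{X,rE}(0;t)$ is therefore a finite sum of distinct exponentials which includes a nonzero multiple of $e^r$. It has no finite limit.
\end{example}

\subsection{The fibration attached to a divisor}

Let $g:X\dashrightarrow X'$ be a birational contraction and $h:X'\to S$ a contraction. We say that $(g,h)$ is \emph{adapted} to an effective $\QQ$-divisor $D$ if condition (1) of Theorem~\ref{thm:A} holds. We write $F$ for a very general fibre of $h$, and $L_F$ for the restriction of $g_*L$ to $F$.

\begin{proposition}[Existence of an adapted model]\label{prop:model}
Let $X$ be projective and terminal, and let $D$ be an effective $\QQ$-Cartier $\QQ$-divisor with $D-K_X$ ample. There is a pair $(g,h)$ adapted to $D$ such that $X'$ is terminal and $-K_{X'}$ is $h$-ample. In particular, $F$ is a terminal Fano variety.
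\end{proposition}

\begin{proof}
Choose a general effective $\Gamma\sim_\QQ D-K_X$ with $(X,\Gamma)$ klt. By \cite{BCHM10}, a $(K+\Gamma)$-minimal model program on a small $\QQ$-factorialization of $X$ ends with a model $X_1$ on which $K_{X_1}+\Gamma_1$ is semiample. Every step is $D$-negative, so only components of $D$ are contracted. Let $X_1\to S$ be the contraction defined by $K_{X_1}+\Gamma_1$.

For small rational $\eta>0$, the pair $(X_1,(1+\eta)\Gamma_1)$ is klt, and
$$
K_{X_1}+(1+\eta)\Gamma_1\sim_{\QQ,S}\eta\Gamma_1\sim_{\QQ,S}-\eta K_{X_1}
$$
is big over $S$. Let $h:X'\to S$ be its log canonical model, which exists by \cite{BCHM10}. Then $-K_{X'}$ is $h$-ample. Since $\Gamma$ is ample on $X$, the sections of a multiple of $\Gamma_1$ embed a big open subset of $X_1$. So $X_1\dashrightarrow X'$ is an isomorphism in codimension one, and the resulting pair $(g,h)$ is adapted to $D$.

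Let $\mu:W\to X$ and $\nu:W\to X'$ be a common resolution, and put $\Gamma'=g_*\Gamma$. Then
$$
\mu^*K_X-\nu^*K_{X'}=\bigl(\mu^*(K_X+\Gamma)-\nu^*(K_{X'}+\Gamma')\bigr)+\bigl(\nu^*\Gamma'-\mu^*\Gamma\bigr).
$$
The first summand is effective, because $X_1$ is a minimal model and $X_1\dashrightarrow X'$ is crepant for $K+\Gamma$. The second is effective by the negativity lemma \cite[Lemma~3.39]{KM98}.

The strict transform of a divisor contracted by $g$ is covered by curves contracted by $\nu$ and not by $\mu$. The second summand is negative on these curves, so it contains that divisor. Thus the divisors contracted by $g$ have positive discrepancy over $X'$. The discrepancies of the other exceptional divisors are at least those over $X$. Hence $X'$ is terminal.
\end{proof}

\begin{lemma}[Passing to the fibre]\label{lem:fibre}
Let $(g,h)$ be adapted to $D$, and put $U=X_{sm}\setminus\Supp D$. If $\cR(U)$ is finite in each degree, then $\hP_{U,L}=\hP_{F_{sm},L_F}$. If $X$ is Fano, then
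$$
\lim_{r\to+\infty}\hP_{X_{sm},L+rD}=\hP_{U,L}=\hP_{F_{sm},L_F}.
$$
\end{lemma}

\begin{proof}
The map $g$ identifies big open subsets of $U$ and of $U'=X'_{sm}\setminus\Supp g_*D$. So $\hP_{U,L}=\hP_{U',g_*L}$. A complete curve in $U'$ has degree zero against $g_*D$, and is therefore contracted by $h$. The fibre $F$ is disjoint from $g_*D$, and $F\cap U'=F_{sm}$.

Choose $p\in F$ very general both in $F$ and in $X'$. The stacks of pointed rational curves through $p$ in $U'$ and in $F_{sm}$ are smooth, and they coincide. So do their closures and their cotangent classes. Since $K_{U'}|_{F_{sm}}\sim K_{F_{sm}}$, the first identity follows.

For $M\in\cR(X_{sm})$ we have $D\cdot M\ge0$, with equality exactly when the general member lies in $U$. This gives the limit.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:terminal}
Let $X$ be a projective terminal variety, $D$ an effective Weil $\QQ$-divisor, and $L$ a Weil $\CC$-divisor. In each case below there is a pair adapted to $D$ whose very general fibre $F$ is terminal Fano, and the stated formula holds for every such pair.
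\begin{enumerate}
\item If $X$ is Fano, then
$$
\lim_{r\to+\infty}\hG_{X,L+rD}(t)=\hG_{F,L_F}(t).
$$
\item If $D$ is $\QQ$-Cartier and $D-K_X$ is ample, then on every projective resolution $G_\alpha=0$ for $D\cdot\alpha<0$, and
$$
1+\sum_{\alpha\in\Lambda,\ D\cdot\alpha=0}G_\alpha\,e^{-L\cdot\alpha}t^{d(\alpha)}=\hG_{F,L_F}(t).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
In case (2), existence is Proposition~\ref{prop:model}. Proposition~\ref{prop:terminal} gives the vanishing and identifies the left-hand side with $\hP_{U,L}$. Now apply Lemma~\ref{lem:fibre}, and then Corollary~\ref{cor:terminal} to $F$.

In case (1), by \cite{BCHM10} there is a small projective modification $\widetilde X\to X$ on which the strict transform $\widetilde D$ is $\QQ$-Cartier and relatively ample. Then $\widetilde X$ is terminal, and $\eta\widetilde D-K_{\widetilde X}$ is ample for small rational $\eta>0$. So Proposition~\ref{prop:model} gives existence. The formula follows from Lemma~\ref{lem:fibre} and from Corollary~\ref{cor:terminal}, applied to $X$ and to $F$.
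\end{proof}

The last assertion of Theorem~\ref{thm:A} is the case in which $S$ is a point and $D=E$.

\begin{remark}
Ampleness cannot be dropped in (2). On the smooth threefold $\PP_{\PP^1}(\cO\oplus\cO(1)\oplus\cO(2))$, \cite[Example~5.1]{HSY26} exhibits a class with nonzero point invariant and negative degree against an effective divisor.
\end{remark}

\begin{theorem}\label{thm:orbifold}
Let $X$ be a Fano variety with quotient singularities.
\begin{enumerate}
\item Let $g:X\dashrightarrow X'$ be a birational contraction to a Fano variety with quotient singularities, and let $E$ be the sum of the contracted divisors. Then $\cV(X')\subset\cV(X)$, and $X'$ is canonical if $X$ is. Given $x'\in\CC^{\cS(X')}$, put $y'=\Theta_{X',0}(x')$. Define $y(r)\in\CC^{\cS(X)}$ by $y_v(r)=e^{rv(E)}y'_v$ for $v\in\cV(X')$, with all other coordinates zero. Then
$$
\lim_{r\to+\infty}\hG_{X,rE}\bigl(\Theta_{X,rE}^{-1}(y(r));t\bigr)=\hG_{X'}(x';t).
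$$
\item Let $(g,h)$ be adapted to an effective $\QQ$-divisor $D$, and suppose that $F$ is Fano with quotient singularities. Then
$$
\lim_{r\to+\infty}\hG_{X,rD}\bigl(\Theta_{X,rD}^{-1}(0);t\bigr)=\hG_F\bigl(\Theta_{F,0}^{-1}(0);t\bigr).
$$
If $X$ and $F$ are canonical, this reads $\lim_r\hG_{X,rD}=\hG_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu:W\to X$ and $\nu:W\to X'$ be a common resolution. The divisor $\mu^*K_X-\nu^*K_{X'}$ is $\nu$-exceptional, and its negative is $\nu$-nef. By the negativity lemma it is effective. Hence $A_{X'}\ge A_X$, which gives the first two assertions of (1).

For $M\in\cR(\fX)$, let $v_i$ be its contacts in $\cV(X)$. Let $\ell(M)\ge0$ be the number of its contacts which are orders along components of $E$. Then
$$
E\cdot M=\ell(M)+\sum_iv_i(E).
$$
By Theorem~\ref{thm:change}, the series whose limit we want is
$$
\hP_{\fX,rE}(y(r);t)=1+\sum_{\substack{M\in\cR(\fX)\\ \text{all }v_i\in\cV(X')}}d(M)!\,N(M)\,e^{-r\ell(M)}\prod_iy'_{v_i}\ t^{d(M)}.
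$$
The limit keeps the terms with $\ell(M)=0$. The prime divisors of $X'$ are exactly those of $X$ which are not components of $E$. By Lemma~\ref{lem:valuations}, the surviving families are therefore exactly the members of $\cR(\fX')$. The numbers $d(M)$ and $N(M)$ do not depend on the model. So the limit is $\hP_{\fX',0}(y';t)=\hG_{X'}(x';t)$.

Assertion (2) follows from Theorem~\ref{thm:change} at $y=0$ and Lemma~\ref{lem:fibre}.
\end{proof}

Since $\Theta_{X,rE}$ is triangular with unit diagonal, the coordinates of $\Theta_{X,rE}^{-1}(y(r))$ are finite linear combinations of exponentials. Together with Example~\ref{ex:toric}, this proves Theorem~\ref{thm:B}.

\subsection{Two consequences}

The first consequence allows the birational map to extract divisors.

\begin{corollary}
Let $g:X\dashrightarrow X'$ be any birational map of Fano varieties, each with terminal or canonical quotient singularities. Let $E$ and $E'$ be the sums of the divisors contracted by $g$ and by $g^{-1}$. Then
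$$
\lim_{r\to+\infty}\hG_{X,rE}(t)=\lim_{r\to+\infty}\hG_{X',rE'}(t).
$$
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:terminal} and Theorem~\ref{thm:change}, the two limits are the series $\hP$ of $X_{sm}\setminus E$ and of $X'_{sm}\setminus E'$. These varieties have isomorphic big open subsets.
\end{proof}

In \cite[Theorems~1.1 and~1.2]{HS26}, a mirror of the contracted variety is obtained under the assumption that the mirror Laurent polynomials converge. After rescaling the variables, convergence is automatic. The statement below concerns only the period condition on a mirror. We make no claim about Calabi--Yau compactifications or toric degenerations. Write $\mathrm{CT}$ for the constant term.

\begin{corollary}
Let $X$, $D$ and $F$ be as in Theorem~\ref{thm:A}. Let $f_r(\xi_1,\dots,\xi_k)$ be a Laurent polynomial whose coefficients are finite linear combinations of the functions $e^{cr}$, $c\in\QQ$. Assume that $\sum_{d\ge0}\mathrm{CT}(f_r^d)\,t^d=\hG_{X,rD}(t)$. Then, for some $w\in\QQ^k$, the limit
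$$
f_\infty=\lim_{r\to+\infty}f_r(e^{-rw_1}\xi_1,\dots,e^{-rw_k}\xi_k)
$$
exists, and $\sum_{d\ge0}\mathrm{CT}(f_\infty^d)\,t^d=\hG_F(t)$.
\end{corollary}

\begin{proof}
Let the coefficient of each monomial $\xi^m$ of $f_r$ be asymptotic to $c_me^{-r\nu_m}$, with $c_m\ne0$. Put $\nu(w)=\min_m(\nu_m+\langle w,m\rangle)$. Rescaling preserves constant terms, so it suffices to find $w$ with $\nu(w)\ge0$.

If there is none, the concave piecewise linear function $\nu$ attains a negative maximum at some rational $w$. The exponents attaining the minimum at $w$ contain $0$ in their convex hull, since otherwise $\nu$ could be increased. Let $f$ be the sum of the terms $c_m\xi^m$ over these exponents. By the theorem of Duistermaat and van der Kallen \cite{DvdK98}, a Laurent polynomial whose Newton polytope contains $0$ has a positive power with nonzero constant term. For such a power $d$,
$$
\mathrm{CT}(f_r^d)\sim\mathrm{CT}(f^d)\,e^{-rd\nu(w)}
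$$
is unbounded. This contradicts Theorem~\ref{thm:terminal}.
\end{proof}

\end{document}
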